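\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Homology spheres with infinitely many $S^1\times S^2$ surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hyperbolic homology spheres in which infinitely many inequivalent knots have an $S^1\times S^2$ surgery. Thus the uniqueness proposed by Kirby and Melvin fails even when weakened to finiteness. The knots are the belt circles of infinitely many handle decompositions of one Mazur manifold. The construction transfers a twist twice across a single $2$-handle, and it applies to every homotopy class in every closed oriented $3$-manifold.
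\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For an integer homology $3$-sphere $Y$, let $r(Y)$ be the number of knots in $Y$, up to diffeomorphism of $Y$, on which some surgery yields $S^1\times S^2$. Gabai's Property R \cite{Gab87b} says that $r(S^3)=1$. In general, $r(Y)\geq 1$ exactly when $Y$ bounds a \emph{Mazur manifold}, that is, a contractible $4$-manifold with one handle of each index $0$, $1$, $2$. The knots being counted are the belt circles of the $2$-handles. In 1978, Kirby and Melvin \cite{KM78} asked whether $r(Y)\leq 1$ always holds; see also \cite[Problem 1.16]{Kir97}. Four decades later, Kim and Park \cite{KP21} and, independently, Hayden, Mark, and Piccirillo \cite{HMP21} found homology spheres with $r(Y)\geq 2$. Each of these constructions produces a pair of knots, and they leave open the finiteness form of the problem.

\begin{question}\label{question:main}
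Is there an integer homology sphere $Y$ with $r(Y)=\infty$?
\end{question}

\noindent Dually, one asks for infinitely many knots in $S^1\times S^2$, each generating first homology, that share an integral surgery. For knots in $S^3$ the corresponding question is Clark's Problem 3.6(D) in \cite{Kir97}. It was solved by Osoinach \cite{Oso06} for the slope $0$, and by Abe, Jong, Luecke, and Osoinach \cite{AJLO15} for every integer slope.

Question~\ref{question:main} is also related to the disk exterior problem of Hitt and Sumners \cite{HS81}, since the co-core of the $2$-handle in a Mazur manifold is a disk with exterior $S^1\times B^3$. Abe and Tange \cite{AT22} found infinitely many ribbon disks in $B^4$ with a common exterior, and Breen \cite{Bre26} found arbitrarily many Lagrangian disks with a common Weinstein exterior. Both results rest on a \emph{transfer} move \cite[Lemma 2.1]{Bre26}, in which twisting is passed from one strand of a diagram to another by sliding across a surgery curve. We use such transfers to answer Question~\ref{question:main}.

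\subsection{Main results}
Given a framed knot $R$ in the boundary $M$ of a $4$-manifold $X$, write $X_R$ for the result of attaching a $2$-handle along $R$, and $M_R$ for the result of surgery.

\begin{theorem}\label{thm:main}
Let $X$ be a compact oriented $4$-manifold with connected nonempty boundary $M$, and let $\gamma$ be a free homotopy class of loops in $M$. There are framed knots $R_n\subset M$, $n\in\Z$, all in the class $\gamma$, with the following properties.
\begin{enumerate}
\item The $4$-manifolds $X_{R_n}$ are all diffeomorphic. In particular, the surgeries $M_{R_n}$ are all diffeomorphic to one $3$-manifold $Y$. If $\gamma$ is null-homologous, the framings can be taken equal to any prescribed integer.\label{part:construction}
\item The manifold $Y$ is hyperbolic, and so is $R_n$ for all large $|n|$. The volumes of these knots are bounded, and each value occurs for only finitely many $n$.\label{part:obstruction}
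\end{enumerate}
Moreover, infinitely many different manifolds $Y$ arise from such families.
\end{theorem}

Take $X=S^1\times B^3$ and let $\gamma$ generate $\pi_1(S^1\times S^2)$. Then $X_{R_0}$ is a Mazur manifold. By \eqref{part:construction}, the co-cores of all the $2$-handles can be regarded as disks in $X_{R_0}$. The boundary of the $n$th disk is a knot in $Y$ with the same exterior as $R_n$, so \eqref{part:obstruction} answers Question~\ref{question:main}.

\begin{corollary}\label{cor:main}
There are infinitely many hyperbolic integer homology spheres $Y$ with $r(Y)=\infty$. Each of them bounds a Mazur manifold containing infinitely many properly embedded disks whose exteriors are all $S^1\times B^3$ and whose boundary knots have pairwise non-homeomorphic complements.
\end{corollary}

In smooth terms, the transfer of \cite{AT22,Bre26} works because two twisting circles cobound a pair of pants with the surgery curve, and so become parallel after surgery. To produce knots in a fixed manifold $M$, one also needs the two twists to preserve $M$. If this is because the circles are parallel in $M$, or bound disks there, then the surgery curve lies in $2H_1(M)$ and cannot generate $H_1(S^1\times S^2)$. We therefore transfer twice across the same handle. A twist along a curve $c$ in the class $\gamma$ is passed to a null-homologous curve $e$, and then from $e$ to a parallel copy $c'$ of $c$. As in \cite{Oso06,Bre26}, the resulting knots are told apart by the volumes of Dehn fillings on the twisting circles.

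\begin{remark}[Comparison with \cite{AJLO15}]\label{remark:comparison}
Annulus twisting is due to Osoinach \cite{Oso06}, and a nonorientable version appears in work of Teragaito \cite{Ter07}. The closest precedent for our construction is the family of Luecke and Osoinach in \cite[\S 2]{AJLO15}. Their knot in $S^3$ lies on a twice-punctured Klein bottle, which surgery turns into an annulus. Our two transfers assemble into a surface of exactly this kind, so the mechanism behind Lemma~\ref{lemma:transfer} is theirs. In fact their link has an unknotted component that links the knot once, and $0$-surgery on it would give knots in $S^1\times S^2$ with a common surgery. They do not consider this filling, and the computer-assisted argument that distinguishes their knots does not cover it.

What we add is a model inside a genus two handlebody that can be placed in any homotopy class, a proof of hyperbolicity by hand, and the extension to dimension four. In \cite{AJLO15} it is asked whether the knots of that family have diffeomorphic traces. We do not decide this for their knots. For $X=B^4$, however, Theorem~\ref{thm:main} gives bounded volume and a common trace at once, whereas \cite{AJLO15} obtains these from two different families.
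\end{remark}

In our examples $c\cup c'$ bounds one annulus before surgery and another after surgery, and the two annuli form a Klein bottle. In Osoinach's examples they form a torus. We show in Section~\ref{sec:tori} that this difference is forced.

\begin{theorem}\label{thm:tori}
Let $R$ be a framed knot in a closed oriented $3$-manifold $M$ such that $M_R$ is a rational homology sphere, and let $L$ be a two-component link disjoint from $R$. Suppose that the exteriors of $L$ in $M$ and in $M_R$ contain oriented annuli $A$ and $A'$ with the same oriented boundary, consisting of one essential curve on each boundary torus. If $M$ is a rational homology sphere, or if $A\cdot R=0$, then $M\setminus(R\cup L)$ is not hyperbolic.
\end{theorem}

\subsection{Open questions}
Lemma~\ref{lemma:transfer} gives Mazur manifolds with a common boundary for many embeddings of our model. These manifolds are homeomorphic by Freedman \cite{Fre82}. Our proof that they are diffeomorphic needs a disk in $X$ bounded by the curve $x$ of Section~\ref{sec:construction}, and we do not know what happens without one.

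\begin{question}
Are there infinitely many Mazur manifolds that are homeomorphic but pairwise non-diffeomorphic?
\end{question}

\noindent Exotic pairs appear in \cite{HMP21}. Nakamura \cite{Nak25} obtained infinite exotic families of $0$-traces by realizing Osoinach's twist as a torus surgery, but Theorem~\ref{thm:tori} limits direct analogues of that method. Our argument is also purely smooth, which leaves the contact setting of \cite{Bre26} open.

\begin{question}
Do infinitely many inequivalent Legendrian knots in $(S^1\times S^2,\xi_{\mathrm{st}})$, each generating first homology, share a Legendrian surgery?
\end{question}

Finally, Hayden, Mark, and Piccirillo ask whether $r(Y)=1$ for some $Y\neq S^3$. More generally:

\begin{question}
Which finite values does $r$ take? Is $r(Y)$ finite for every Brieskorn sphere $Y$?
\end{question}

\subsection*{Organization}
Section~\ref{sec:construction} builds the knots and proves \eqref{part:construction} of Theorem~\ref{thm:main}. Section~\ref{sec:obstruction} proves \eqref{part:obstruction} and the final assertion. Section~\ref{sec:tori} proves Theorem~\ref{thm:tori}. Manifolds are smooth, diffeomorphisms preserve orientation, and corners are rounded without comment. We write $\nu(\cdot)$ for an open tubular neighborhood.

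\section{Construction}\label{sec:construction}

We begin with the local model. Let $\Sigma$ be a compact oriented surface of genus one with one boundary component $e$. Let $d,x\subset\Sigma$ be simple closed curves meeting transversely in one point. Set
\[
H=\Sigma\times[0,2],\qquad F=\partial H,\qquad c=d\times\{0\},\qquad c'=d\times\{2\}.
\]
Let $\tau\colon H\to H$ be the product of a Dehn twist along $d$ with the identity of $[0,2]$.

Cutting $\Sigma$ along $d$ leaves a pair of pants. Gluing copies $\Pi_j$, $j\in\Z$, of it end to end gives an infinite cyclic cover $p\colon\widetilde\Sigma\to\Sigma$. We write
\[
\partial\Pi_j=d_j\cup d_{j+1}\cup e_j,
\]
where $d_j$ covers $d$ and $e_j$ covers $e$, and we let $\sigma$ be the deck transformation with $\sigma(\Pi_j)=\Pi_{j+1}$. Choose a smooth function $h\colon\widetilde\Sigma\to\R$ such that
\[
h\circ\sigma=h+1,\qquad h^{-1}(j)=d_j,\qquad h(e_j)=j+\tfrac12,
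\]
and such that the integers are regular values. Then $(p,h)$ embeds $\widetilde\Sigma$ in $\Sigma\times\R$ as a spiral staircase. The part of the staircase in $H$ is a properly embedded four-holed sphere
\[
Q=\Pi_0\cup\Pi_1,
\]
with boundary components $d_0=c$, $d_2=c'$, $e_0=e\times\{\frac12\}$, and $e_1=e\times\{\frac32\}$.

Choose an arc in $\Pi_0$ with both ends on $d_1$ that separates $d_0$ from $e_0$. Choose an arc in $\Pi_1$ with the same ends that separates $e_1$ from $d_2$, in such a way that $d_0$ and $e_1$ lie on the same side of the union of the two arcs. This union is a knot $R\subset Q$, which we frame by $Q$. It divides $Q$ into two pairs of pants $P$ and $P'$, with
\[
\partial P=c\cup e_1\cup R,\qquad \partial P'=e_0\cup c'\cup R.
\]
Finally, define the framed knots $R_n=\tau^n(R)\subset H$.

\begin{lemma}[Double transfer]\label{lemma:transfer}
For every $n$ there is a diffeomorphism $\psi_n\colon H_R\to H_{R_n}$ that is the identity on $F$.
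\end{lemma}

\begin{proof}
Since $R$ is framed by $Q$, the curves in which $P$ and $P'$ meet $\partial\nu(R)$ bound disjoint meridian disks of the surgery solid torus. Capping off gives disjoint properly embedded annuli $\widehat P,\widehat P'\subset H_R$ with
\[
\partial\widehat P=c\cup e_1,\qquad \partial\widehat P'=e_0\cup c'.
\]
These are the two transfers: the first slides $c$ across $R$ to $e$, and the second slides $e$ across $R$ to $c'$. Join them by the annulus $B=e\times[\frac12,\frac32]\subset F$ and push $B$ into the interior. The result is a properly embedded annulus $A'\subset H_R$ with boundary $c\cup c'$.

A Dehn twist along a properly embedded annulus in an oriented $3$-manifold restricts, on the boundary, to Dehn twists of opposite handedness along the two boundary curves. This applies to $\tau$, which is the twist of $H$ along $A=d\times[0,2]$. It applies equally to the twist $g$ of $H_R$ along $A'$. After inverting $g$ if necessary and isotoping it, we therefore have $g|_F=\tau|_F$. The map $\tau^n$ induces a diffeomorphism $H_R\to H_{R_n}$, and its composition with $g^{-n}$ is the required $\psi_n$.
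\end{proof}

To place the model in $M$ we use a theorem of Myers. Call a compact orientable $3$-manifold with nonempty boundary \emph{simple} if it is irreducible, has incompressible boundary, and every properly embedded incompressible annulus or torus in it is boundary parallel.

\begin{theorem}[{\cite[Theorem 1.1]{Mye93}}]\label{thm:myers}
Let $b$ be a properly embedded arc in a compact connected orientable $3$-manifold with no sphere boundary components. Then $b$ is homotopic, relative to its endpoints, to an arc with simple exterior. There are infinitely many such arcs with pairwise non-homeomorphic exteriors.
\end{theorem}

Let $x\subset M$ be an unknot. In the closure of $\nu(x)$, take a properly embedded annulus with core $x$ that induces the zero framing, and a spanning arc $a$ of this annulus meeting $x$ once. Choose an arc $b\subset M\setminus\nu(x)$ such that $d=a\cup b$ is a loop in the class $\gamma$. By Theorem~\ref{thm:myers}, we may assume that the exterior $Z$ of $b$ in $M\setminus\nu(x)$ is simple.

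Attach a band along $b$ to the annulus so that the union is orientable. This embeds $\Sigma$ in $M$, and a product neighborhood embeds $H$. We obtain
\[
M=Z\cup_F H,
\]
and we regard the $R_n$ as framed knots in $M$. Adding full twists to the band does not change $Z$, and it changes the framing that $\Sigma$ induces on $d$ by any amount we like.

\begin{proof}[Proof of \eqref{part:construction} of Theorem~\ref{thm:main}]
The pair of pants $P_n=\tau^n(P)$ has boundary $c\cup e_1\cup R_n$. The curve $e$ is a commutator of $d$ and $x$, so it is null-homotopic in $M$. Hence $R_n$, suitably oriented, is homotopic to $c$ and lies in the class $\gamma$.

Suppose that $\gamma$ is null-homologous, and let a superscript $+$ denote a small push-off in the $[0,2]$ direction. The surface $P_n$ is transverse to this direction, so $R_n^+$ is the framing of $R_n$, and $P_n^+$ is disjoint from $P_n$. With suitable orientations,
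\[
\lk(R_n,R_n^+)=\lk(c+e_1,\,c^++e_1^+)=\lk(c,c^+).
\]
The second equality holds because $e_1$ and $e_1^+$ bound level copies of $\Sigma$ that miss the other curves. The right side is the framing of $d$ induced by $\Sigma$, which we can prescribe.

It remains to construct the diffeomorphisms. Take a collar $M\times[0,1]\subset X$ with $M=M\times\{0\}$. The curve $x\times\{\frac32\}\subset H$ is an unknot in $M$, so its copy in $M\times\{1\}$ bounds a disk pushed into $X$ beyond the collar. Let $N$ be the union of $H\times[0,1]$ with a tubular neighborhood of this disk. Thus $N$ is $H\times[0,1]$ with a $2$-handle attached along $x\times\{\frac32\}\times\{1\}$, with the framing induced by $\Sigma$. Write
\[
\partial N=H\cup_F C,\qquad X=X'\cup_C N,\qquad X_{R_n}=X'\cup_C N_{R_n}.
\]

We claim that $N_{R_n}$ is a $4$-ball. The manifold $C$ is obtained from a copy of $H$ by surgery on $x\times\{\frac32\}$ with its surface framing. Cutting $\Sigma\times\{\frac32\}$ along this curve and capping off with two meridian disks gives a properly embedded disk $\Delta\subset C$ with boundary $e_1$. Then $P_n\cup\Delta$ is an embedded annulus in $\partial N$ from $R_n$ to $c$, so $R_n$ is isotopic to $c$ in $\partial N$. Therefore $N_{R_n}$ is obtained from $H\times[0,1]\cong\Sigma\times D^2$ by attaching $2$-handles along a copy of $x$ and a copy of $d$. Each of $x$ and $d$ has a dual arc in $\Sigma$ that meets it once and misses the other curve. These arcs give the co-cores of the two $1$-handles of $\Sigma\times D^2$. Both $1$-handles cancel, whatever the framings are, and the claim follows.

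By Lemma~\ref{lemma:transfer}, the map
\[
\psi_n\cup\mathrm{id}_C\colon\ \partial N_{R_0}=H_R\cup_F C\ \longrightarrow\ H_{R_n}\cup_F C=\partial N_{R_n}
\]
is a diffeomorphism of $3$-spheres. By Cerf's theorem \cite{Cer68} it extends to a diffeomorphism $N_{R_0}\to N_{R_n}$. (This use of Cerf's theorem follows Akbulut \cite{Akb77}.) The extension is the identity on $C$, so together with the identity of $X'$ it gives a diffeomorphism $X_{R_0}\to X_{R_n}$.
\end{proof}

\begin{remark}
The co-core of the handle attached along $x$ is a slice disk in the $4$-ball $N_{R_n}$. Its exterior is $(H\times[0,1])_{R_n}$, which $\tau^n\times\mathrm{id}$ shows to be independent of $n$. As in \cite{AT22,Bre26}, then, the family comes from one slice disk exterior that can be filled in to give $B^4$ in many ways.
\end{remark}

\section{Obstruction}\label{sec:obstruction}

To distinguish the knots we prove that
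\[
Y=Z\cup_F H_R\qquad\text{and}\qquad E=M\setminus\nu(R\cup c\cup c')
\]
are hyperbolic. The piece $Z$ is simple by construction, so the work lies in understanding $H_R$ and $W=H\setminus\nu(R)$. We do this by cutting along $Q$.

The map $(u,s)\mapsto(p(u),h(u)+s)$ identifies $\widetilde\Sigma\times[0,1]$ with the result of cutting $\Sigma\times\R$ along the staircase. Hence $H$ cut along $Q$ is
\[
K=\{(u,s)\in\widetilde\Sigma\times[0,1]\ :\ 0\leq h(u)+s\leq 2\}.
\]
This is the region between two graphs over the planar surface $G=\Pi_{-1}\cup\Pi_0\cup\Pi_1$. So $K$ is a handlebody, and the projection $K\to G$ is a homotopy equivalence. We also identify $K$ with $W$ cut along $P\cup P'$.

The boundary of $K$ consists of the following pieces.
\begin{itemize}
\item A copy of $Q$ at $s=0$, lying over $\Pi_0\cup\Pi_1$. It is divided by a copy $R_+$ of $R$ into pairs of pants $P_+$ and $P'_+$.
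\item A copy of $Q$ at $s=1$, lying over $\Pi_{-1}\cup\Pi_0$. It is divided by a curve $R_-$, lying over $\sigma^{-1}R$, into $P_-$ and $P'_-$.
\item The pairs of pants $S$ and $S'$ obtained by cutting $\Sigma\times\{0\}$ and $\Sigma\times\{2\}$ along $c$ and $c'$. They lie over $\Pi_{-1}$ and $\Pi_1$.
\item Three annuli, lying over $e_{-1}$, $e_0$, and $e_1$.
\end{itemize}
Up to parallelism in $\partial K$, the six pairs of pants are bounded by nine curves, which we call \emph{seams}. Apart from $R_\pm$, we name a seam by its image in $G$:
\begin{equation}\label{eq:table}
\begin{aligned}
\partial P_+&=d_0\cup e_1\cup R_+, &\qquad \partial P_-&=d_{-1}\cup e_0\cup R_-,\\
\partial P'_+&=d_2\cup e_0\cup R_+, & \partial P'_-&=d_1\cup e_{-1}\cup R_-,\\
\partial S&=d_{-1}\cup d_0\cup e_{-1}, & \partial S'&=d_1\cup d_2\cup e_1.
\end{aligned}
\end{equation}
The group $H_1(K)$ is free on $[d_{-1}],[d_0],[d_1],[d_2]$, where each $d_j$ is oriented as a lift of $d$. Up to sign,
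\begin{equation}\label{eq:classes}
[e_j]=[d_{j+1}]-[d_j],\qquad [R_+]=[d_0]-[d_1]+[d_2],\qquad [R_-]=[d_{-1}]-[d_0]+[d_1].
\end{equation}
So the nine seams represent primitive classes, no two of which agree up to sign. In particular, all six pairs of pants are incompressible in $K$.

\begin{lemma}\label{lemma:parallel}
Let $T_0$ be a properly embedded annulus in a handlebody, with core primitive in first homology. If $\partial T_0$ bounds an annulus $T_0'$ in the boundary of the handlebody, then $T_0$ is parallel to $T_0'$.
\end{lemma}

\begin{proof}
Push the torus $T_0\cup T_0'$ into the interior. It is compressible because the fundamental group is free, so it bounds a solid torus or lies in a ball. The second case is excluded because the core of $T_0$ is nonzero in homology. Since this core is primitive, it is a longitude of the solid torus.
\end{proof}

\begin{lemma}\label{lemma:HR}
The manifold $H_R$ is irreducible, has incompressible boundary, and contains no incompressible torus.
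\end{lemma}

\begin{proof}
Let $V$ be a regular neighborhood in $H_R$ of the annulus $\widehat P\cup B\cup\widehat P'$. It is a solid torus that meets $F$ in three longitudinal annuli, namely neighborhoods of $c$, $B$, and $c'$. Its frontier $\mathcal A$ consists of three more longitudinal annuli. The closure $H^*$ of $H_R\setminus V$ is obtained from $K$ by attaching $2$-handles along $R_+$ and $R_-$. We have $\partial H^*=S\cup\mathcal A\cup S'$, and \eqref{eq:table} shows that each annulus of $\mathcal A$ joins $S$ to $S'$.

We show that $H^*$ is a product. Choose an arc $\alpha\subset\Pi_1$ from $d_2$ to $e_1$ that meets $R$ once. The disk in $K$ lying over $\alpha$ meets $R_+$ once and misses $R_-$. So the handle along $R_+$ cancels, leaving the part of $K$ over $G$ cut along $\alpha$. Now $\Pi_1$ cut along $\alpha$ is a collar of $d_1$. Extend the arc $\sigma^{-1}\alpha\subset\Pi_0$ across this collar. The disk over the extended arc meets $R_-$ once, so the second handle cancels too. Both cancellations take place away from $S$, and what remains is a collar of $S$. Therefore
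\[
(H^*,\mathcal A)\cong(S\times I,\partial S\times I).
\]

The annuli $\mathcal A$ are incompressible in the handlebodies $V$ and $S\times I$, so $H_R$ is irreducible. Suppose that $D$ is a compressing disk for $F$, chosen to meet $\mathcal A$ minimally. Then $D\cap\mathcal A$ consists of spanning arcs of $\mathcal A$. It is nonempty, because $F\cap V$ is incompressible in $V$ and $S\times\partial I$ is incompressible in $S\times I$. An outermost subdisk of $D$ lies in $V$ or in $S\times I$, and its boundary meets $\mathcal A$ in exactly one spanning arc. In $V$ this is impossible, because the three annuli are parallel and so have the same algebraic intersection with any closed curve. In $S\times I$ it is impossible, because the rest of the boundary would join $S\times\{0\}$ to $S\times\{1\}$ within $S\times\partial I$.

Finally, suppose that $T$ is an incompressible torus, isotoped to meet $\mathcal A$ minimally. It cannot lie in a handlebody, so some component of $T\cap(S\times I)$ is an annulus with essential boundary in $\partial S\times I$. The three components of $\partial S$ are primitive in $H_1(S)$ and distinct up to sign. So both boundary circles lie in one component of $\mathcal A$, and Lemma~\ref{lemma:parallel} lets us reduce $T\cap\mathcal A$. This is a contradiction.
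\end{proof}

\begin{lemma}\label{lemma:W}
The manifold $W$ is irreducible, and $F$ is incompressible in $W$. Moreover:
\begin{enumerate}
\item[(a)] every incompressible torus in $W$ is parallel to $\partial\nu(R)$;
\item[(b)] an incompressible annulus in $W$ is parallel into $F$ if each of its boundary curves lies in $F$ and is isotopic there to $c$ or $c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:classes}, $R$ is homologous to $d$ in $H$. So it does not lie in a ball, and $W$ is irreducible. Since $W\subset H_R$, Lemma~\ref{lemma:HR} shows that $F$ is incompressible in $W$.

Let $T$ be a torus as in (a) or an annulus as in (b). We keep $\partial T$ in the interior of $S\cup S'$, and subject to this we minimize $T\cap(P\cup P')$. The intersection then consists of circles that are essential in both surfaces. As $K$ contains no incompressible torus, $T$ is cut into annuli in $K$, which we call pieces.

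Each boundary circle of a piece $T_0$ lies in one of the six pairs of pants, and is parallel there to a seam. By \eqref{eq:classes}, both circles are parallel to the same seam. By Lemma~\ref{lemma:parallel}, $T_0$ is parallel to an annulus $T_0'\subset\partial K$. Minimality prevents $T_0'$ from lying in $P_\pm$ or $P'_\pm$. If $T_0'$ lies in $S$ or $S'$, then $T=T_0$ is parallel into $F$ and we are done. So we may assume that every piece \emph{straddles} a seam, meaning that its boundary circles lie in the two different pairs of pants adjacent to that seam.

By \eqref{eq:table}, no seam is adjacent to both $S$ and $S'$, so $T$ meets $P\cup P'$. Let $\delta$ be a circle of intersection. There are three cases.

Suppose that $\delta$ is parallel to $e_1$ in $P$, or to $e_0$ in $P'$. Then one of the two pieces adjacent to $\delta$ straddles $e_1$ or $e_{-1}$, respectively. Its other boundary circle lies in $S'$ or $S$, so it is a component of $\partial T$ parallel to $e$. But $e$ separates $F$, while $c$ and $c'$ do not. So this case does not occur.

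Suppose that $\delta$ is parallel to $c$ in $P$. The two adjacent pieces straddle $d_0$ and $d_{-1}$, and both end on $S$. So they make up all of $T$, which is parallel to a neighborhood of $c$ in $F$. If $\delta$ is parallel to $c'$ in $P'$, the same argument applies with $d_2$, $d_1$, and $S'$.

Otherwise every circle of intersection is parallel to $R$, and every piece straddles $R_+$ or $R_-$. Disjoint pieces straddling the same seam are nested. So the innermost piece over $R_+$ and the innermost piece over $R_-$ have the same boundary. Their union is $T$, which is parallel to $\partial\nu(R)$.
\end{proof}

We use Thurston's hyperbolization theorem \cite{Thu82} in the following form. Let a compact orientable Haken manifold have empty or toroidal boundary. If it is not Seifert fibered and every incompressible torus in it is boundary parallel, then its interior is hyperbolic of finite volume.

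\begin{lemma}\label{lemma:hyperbolic}
The manifolds $Y$ and $E$ are hyperbolic.
\end{lemma}

\begin{proof}
Both $Z$ and $H_R$ are irreducible with incompressible boundary. So $Y$ is irreducible and $F$ is incompressible in $Y$. Every incompressible annulus in $Z$ is boundary parallel, so an incompressible torus in $Y$ could be isotoped into $Z$ or $H_R$. Neither contains one. If $Y$ were Seifert fibered, the genus two surface $F$ would be horizontal. Then $Z$ would be an $I$-bundle and would contain an essential annulus. Hence $Y$ is hyperbolic.

Next let $F_0=F\setminus\nu(c\cup c')$, a four-holed sphere. It divides $E$ into a copy of $Z$ and a copy of $W$, and it is incompressible in both. So $E$ is irreducible. Let $T\subset E$ be an incompressible torus meeting $F_0$ minimally. If $T$ misses $F_0$, then it lies in $W$ and is boundary parallel by Lemma~\ref{lemma:W}(a).

Otherwise, each component of $T\cap Z$ is an annulus parallel to an annulus in $F$. By minimality the latter does not lie in $F_0$, so it contains $c$ or $c'$ as a core. It cannot contain both, since $c$ and $c'$ are not parallel in $F$. Thus every circle of $T\cap F_0$ is parallel to $c$ or $c'$. By Lemma~\ref{lemma:W}(b) and minimality, each component of $T\cap W$ is also parallel to an annulus in $F$ with core $c$ or $c'$. Since $T$ is connected, only one of the two curves occurs. The annuli on each side of $F$ are nested, so the two innermost ones make up $T$. Therefore $T$ is parallel to $\partial\nu(c)$ or $\partial\nu(c')$.

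Finally, $E$ is not Seifert fibered, because its Dehn filling $Y$ is hyperbolic. Hence $E$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of \eqref{part:obstruction} and the final assertion of Theorem~\ref{thm:main}]
Lemma~\ref{lemma:hyperbolic} shows that $Y$ is hyperbolic. The exterior of $R_n$ is $Z\cup_F\tau^n(W)$. It is obtained from the exterior of $R$ by cutting along $F$ and regluing by $\tau^n|_F$, a product of opposite powers of the Dehn twists along $c$ and $c'$. So it is the Dehn filling of $E$ along the cusps $c$ and $c'$ with slopes $\pm\frac1n$ and $\mp\frac1n$, measured against the framings induced by $F$.

By the hyperbolic Dehn surgery theorem \cite{Thu80,NZ85}, these fillings are hyperbolic for large $|n|$, and
\[
\mathrm{Vol}(M\setminus R_n)<\mathrm{Vol}(E),\qquad \lim_{|n|\to\infty}\mathrm{Vol}(M\setminus R_n)=\mathrm{Vol}(E).
\]
Hence the volumes are bounded and each value occurs only finitely often. This proves \eqref{part:obstruction}.

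Theorem~\ref{thm:myers} provides infinitely many homeomorphism types for $Z$, and each is cut off from the corresponding $Y$ by an incompressible surface of genus two. A closed hyperbolic $3$-manifold contains only finitely many incompressible surfaces of a given genus up to isotopy \cite{JO84}. So infinitely many different manifolds $Y$ occur.
\end{proof}

\section{Orientable twisting}\label{sec:tori}

Orient $c$ and $c'$ as copies of $d$. The annuli in the proof of Lemma~\ref{lemma:transfer} then satisfy $\partial A=\pm(c-c')$ and $\partial A'=\pm(c+c')$, so they form a Klein bottle. Theorem~\ref{thm:tori} says that they could not have formed a torus when $Y$ is a rational homology sphere, since $A\cdot R=0$. It follows from a theorem of Gabai.

\begin{theorem}[{\cite[Corollary 2.4]{Gab87a}}]\label{thm:gabai}
Let $E$ be a compact orientable $3$-manifold with hyperbolic interior of finite volume. Let $S\subset E$ be a Thurston norm minimizing surface that is disjoint from a boundary torus $T$. Then $S$ remains norm minimizing in all but at most one of the Dehn fillings of $E$ along $T$.
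\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Let $E=M\setminus\nu(R\cup L)$ and $T=\partial\nu(R)$. Let $\mu$ and $\lambda$ be the meridian and the framing curve on $T$. Make $A$ transverse to $R$, and $A'$ transverse to the dual knot in $M_R$. Intersecting them with $E$ gives classes $a,a'\in H_2(E,\partial E)$ with
\[
\partial a=\ell+q\mu,\qquad \partial a'=\ell+q'\lambda.
\]
Here $\ell\neq0$ is supported on $\partial\nu(L)$, and $q=\pm A\cdot R$.

The image of $H_2(E,\partial E)$ in $H_1(\partial E)$ is isotropic for the intersection form, so $qq'=0$. If $q'\neq0$, then $\partial(a'-a)=q'\lambda$. Capping off gives a class in $H_2(M_R)$ that pairs nontrivially with the dual knot, which is impossible in a rational homology sphere. Hence $q'=0$. If $M$ is a rational homology sphere, the same argument gives $q=0$. Otherwise $q=0$ by hypothesis.

It follows that $a-a'$ comes from $H_2(E)$. Since $E$ is the exterior of a link in the rational homology sphere $M_R$, this group is generated by the boundary tori. So $a=a'$, and this class is nonzero because $\ell\neq0$.

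Suppose that $E$ is hyperbolic. Then $a$ has positive Thurston norm. Since $\partial a$ vanishes on $T$, we can choose a norm minimizing representative $S$ disjoint from $T$. After filling $T$ along $\mu$, the class of $S$ is represented by the annulus $A$. After filling along $\lambda$, it is represented by the annulus $A'$. So $S$ fails to be norm minimizing in two different fillings, contradicting Theorem~\ref{thm:gabai}.
\end{proof}

\end{document}
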